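\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\subsection}[runin]{\normalfont}{\thesubsection}{0pt}{}[.]
\newcommand{\block}{\par\subsection{}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem*{Th}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Def}{Definition}

\begin{document}

\title{Nonsingular actions of L\'evy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a L\'evy group which acts freely and continuously on a Polish space and preserves an ergodic $\sigma$-finite measure. This answers the question of Glasner, Tsirelson and Weiss whether a L\'evy group can have a non-trivial nonsingular Borel action. The same action carries ergodic quasi-invariant measures with any prescribed associated flow, hence of every type $\mathrm{III}_\lambda$. All these measures are obtained by descent from a compact slice. We also show that the question has the opposite answer for three classical L\'evy groups.
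\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the measures that can live on a space acted upon by a group with concentration of measure.

A Polish group is a L\'evy group, in the sense of Gromov and Milman \cite{GM}, if it is the closure of an increasing union of compact subgroups whose Haar measures concentrate. The unitary group of a Hilbert space and the automorphism group of a Lebesgue space are examples. Both act in many ways on measure algebras. For a locally compact Polish group such an action always comes from an action on points, by a theorem of Mackey \cite{Mackey}. Glasner, Tsirelson and Weiss showed that L\'evy groups are at the other extreme: if a Borel action of a L\'evy group preserves a probability measure, then almost every point is fixed \cite[Theorem 1.1]{GTW}. They then asked whether a L\'evy group can have a non-trivial Borel action which only preserves a measure class \cite[Question 1.2]{GTW}.

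The best partial answer we know is due to Avraham-Re'em and Roy \cite{AR}, with a shorter proof by Hoareau and Le Ma\^itre \cite{HLM}. It says that a continuous action of a L\'evy group on a Polish space is still trivial if it preserves a \emph{locally finite} measure. As far as we know, the question has remained open for quasi-invariant measures, and already for $\sigma$-finite invariant ones.

We show that the answer is yes in both cases (theorem \ref{mainth}). There is a connected abelian L\'evy group $G$ with a free continuous action on a Polish space $X$ which preserves an ergodic $\sigma$-finite measure. Moreover, every ergodic flow is the associated flow of an ergodic quasi-invariant measure for this one action. So the action occurs with type $\mathrm{II}_\infty$ and with every type $\mathrm{III}_\lambda$, and the type $\mathrm{II}_1$ excluded in \cite{GTW} is the only one of these types that is forbidden.

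Our formulation of descent follows Henry's measure theory over boolean toposes \cite{Henry}. There, invariant measures are not produced by averaging. They are shown to form a sheaf, the modular bundle, so that one can build them on a slice, where they are ordinary measures, and then glue \cite[4.5, 4.6 and 6.3]{Henry}. The type is read from this bundle, and so it can also be computed on a slice. The point for us is that a slice only sees how the group acts near a given set, whereas concentration is a global property of the group. One can therefore try to keep a slice fixed and to change the group until it becomes a L\'evy group.

We start from a Banach space $E$ acting by translations on a larger Hilbert space $B$, and from a compact slice $K\subset B$ built out of Euclidean balls of growing dimension. We then divide $E$ and $B$ by the same subgroup $\Gamma$. This subgroup is so sparse that $K$ embeds in $B/\Gamma$, which leaves the slice unchanged. At the same time its finite dimensional pieces have very sparse dual lattices, which makes $E/\Gamma$ a L\'evy group.

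Several ingredients are classical. The measure on $B$ is a variant of the $\ell^1$-invariant measure on $\R^{\mathbb N}$ built from a cube (see \cite{Yamasaki}). Quotients of Banach spaces by discrete subgroups chosen so as to destroy all characters were introduced by Banaszczyk \cite{Ban}. The passage from a spectral gap to concentration is from \cite{GM}. What is new here is that a single subgroup can give concentration and still leave room for a measure.

In the last section we prove that a group with enough small L\'evy subgroups has no non-trivial nonsingular Borel action (theorem \ref{rigid}). This covers the two groups mentioned above and the groups of measurable maps into a compact group.

The table below records how the notions of \cite{Henry} are translated. It is only a guide: we prove the form of descent that we need directly, and no topos theory is used.

\begin{center}
\renewcommand{\arraystretch}{1.4}
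\begin{tabular}{|>{\centering}m{5.3cm}|m{5.3cm}<{\centering}|}
\hline
Integrable boolean topos & Nonsingular action \\
\hline
Object covering the terminal object & Slice $K$ \\
\hline
Invariant measure on the slice topos & Measure on $K$ preserved by the partial maps \\
\hline
Sheaf property of invariant measures & Proposition \ref{descent} \\
\hline
Modular bundle & Maharam extension $X\times\R$ \\
\hline
Global section of the modular bundle & Equivalent invariant measure \\
\hline
\end{tabular}
\end{center}

\section{Preliminaries and notations}

\block\label{actions} A \emph{Borel action} of a Polish group $G$ on a standard Borel space $X$ is an action such that $G\times X\to X$ is Borel. Measures are Borel, non-zero and $\sigma$-finite. A measure $\mu$ is \emph{quasi-invariant}, and the action is \emph{nonsingular}, if every $g\in G$ preserves the null sets of $\mu$. The action is \emph{trivial} if almost every point is fixed by $G$. It is \emph{ergodic} if every Borel set $S$ with $\mu(gS\bigtriangleup S)=0$ for all $g$ is null or conull.

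Stabilizers of a Borel action are closed \cite[9.17]{Kechris}. Hence the set $\Fix(H)$ of points fixed by a subgroup $H$ is Borel, being the fixed set of a countable dense subgroup of $H$.

\block\label{lifts} Let $T:S\to S'$ be a Borel bijection between two Borel subsets of $(X,\mu)$, and put $(\mu\circ T)(A)=\mu(TA)$. We say that $T$ is nonsingular if $\mu\circ T$ is equivalent to $\mu$ on $S$. In this case we set
\[ r_T=\frac{d(\mu\circ T)}{d\mu},\qquad \widetilde T(x,t)=\bigl(Tx,\;t-\log r_T(x)\bigr)\quad (x\in S,\ t\in\R). \]
The lift $\widetilde T$ is nonsingular for $\mu\otimes dt$. Up to null sets, lifting is compatible with composition and with restriction.

\block\label{flow} For a nonsingular action, the space $X\times\R$ with the maps $\widetilde g$ is the Maharam extension. It plays the role of the modular bundle: the point $(x,t)$ stands for the germ at $x$ of the measure $e^t\mu$, and $e^f\mu$ is invariant exactly when the graph of $f$ is invariant. We denote by
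\[ \Mcal(X,\mu,G)\subset L^\infty(X\times\R) \]
the algebra of functions which are invariant under each $\widetilde g$. Translation in $t$ acts on it, and this action of $\R$ is the \emph{associated flow}. Up to isomorphism it depends only on the class of $\mu$.

The elements of $\Mcal(X,\mu,G)$ fixed by $\R$ are the $G$-invariant elements of $L^\infty(X)$. So the action is ergodic if and only if its flow is ergodic. An ergodic action has an equivalent invariant measure if and only if its flow is the translation action on $L^\infty(\R)$. In all other cases it is of type $\mathrm{III}$. The type is $\mathrm{III}_1$ if the flow is trivial, $\mathrm{III}_\lambda$ with $0<\lambda<1$ if it is periodic with period $-\log\lambda$, and $\mathrm{III}_0$ otherwise.

By an \emph{ergodic flow} we mean an ergodic nonsingular action of $\R$ on a standard probability space, seen as an action on $L^\infty$.

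\block\label{levy} A Polish group $G$ is a \emph{L\'evy group} if it has an increasing sequence of compact subgroups $G_n$, with dense union and normalized Haar measures $m_n$, such that the following holds. For every open neighbourhood $V$ of the identity and all Borel sets $A_n\subset G_n$ with $\liminf m_n(A_n)>0$, one has $m_n(VA_n\cap G_n)\to 1$.

The theorem of Glasner, Tsirelson and Weiss \cite[Theorem 1.1]{GTW} states that \emph{a finite measure invariant under a Borel action of a L\'evy group is concentrated on the fixed points}.

\block\label{lattices} The Euclidean norm is written $|\cdot|$. For a lattice $L$ in a Euclidean space, $\ell(L)$ is the length of a shortest non-zero vector, and
\[ L^*=\{\eta \mid \scal{\eta}{l}\in\Z \text{ for all } l\in L\} \]
is the dual lattice. We write $b_d$ for the volume of the unit ball of $\R^d$. For $d\geqslant 2$ one has
\begin{equation}\label{ballvol}
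b_d\leqslant (2\pi e/d)^{d/2}\qquad\text{and}\qquad b_{d-1}\leqslant \sqrt d\; b_d .
\end{equation}
The first inequality follows from $1=\int e^{-\pi|x|^2}dx\geqslant e^{-\pi r^2}b_dr^d$ with $r^2=d/2\pi$. The second follows from
\[ \frac{b_d}{b_{d-1}}=\int_{-1}^1(1-t^2)^{\frac{d-1}2}dt\geqslant\frac{2}{\sqrt d}\Bigl(1-\frac1d\Bigr)^{\frac{d-1}{2}}\geqslant\frac{2}{\sqrt{ed}}. \]

\section{Slices and descent}

\block\label{slicedef} Let a group $G$ act by Borel automorphisms on a standard Borel space $X$. For a Borel set $K\subset X$ and $g\in G$, we denote by $g_K$ the restriction of $g$ to a bijection $K\cap g^{-1}K\to gK\cap K$.

\begin{Def}
A \emph{slice} is a Borel set $K\subset X$ together with a probability measure $\kappa$ on $K$ such that:
\begin{enumerate}
\item[(S1)] every partial map $g_K$ is nonsingular for $\kappa$;
\item[(S2)] there is a countable subgroup $\Delta\subset G$ such that, for each $g\in G$, one has $gx\in\Delta K$ for $\kappa$-almost every $x$.
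\end{enumerate}
The slice is \emph{invariant} if every $g_K$ preserves $\kappa$.
\end{Def}

We denote by $\Mcal(K,\kappa,G)$ the algebra of those $\varphi\in L^\infty(K\times\R)$ such that, for each $g$, one has $\varphi\circ\widetilde{g_K}=\varphi$ almost everywhere on the domain of $\widetilde{g_K}$. Again $\R$ acts on it by translation.

\block\label{descent} The next proposition is the Borel form of \cite[4.5 and 4.6]{Henry}. For countable groups it is a standard fact about complete sections (see \cite{FM,HO}). Axiom (S2) is what makes it work for an uncountable group.

\begin{Prop}
Let $(K,\kappa)$ be a slice. There is a quasi-invariant $\sigma$-finite measure $\mu$ on $X$ whose restriction to $K$ is $\kappa$, and such that restriction to $K\times\R$ is an $\R$-equivariant isomorphism
\[ \Mcal(X,\mu,G)\simeq\Mcal(K,\kappa,G). \]
If the slice is invariant, then $\mu$ is invariant.
\end{Prop}

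\begin{proof}
Enumerate $\Delta$ as $\delta_0=1,\delta_1,\dots$ and put
\[ P_j=\delta_jK\setminus\bigcup_{i<j}\delta_iK,\qquad Y=\Delta K=\coprod_j P_j,\qquad \mu(S)=\sum_j\kappa\bigl(\delta_j^{-1}(S\cap P_j)\bigr). \]
The measure $\mu$ is $\sigma$-finite, concentrated on $Y$, and equal to $\kappa$ on $P_0=K$. By construction the map $\delta_j^{-1}:P_j\to\delta_j^{-1}P_j\subset K$ preserves the measure.

Fix $g\in G$. Axiom (S2), applied to the elements $g\delta_j$ and $g^{-1}\delta_j$, shows that $Y\cap g^{-1}Y$ and $gY\cap Y$ are both conull. The first of these sets is mapped onto the second by $g$, and it is the disjoint union of the sets $X_{ij}=P_j\cap g^{-1}P_i$. On $X_{ij}$ one has
\begin{equation}\label{factor}
g=\delta_i\circ(\delta_i^{-1}g\delta_j)_K\circ\delta_j^{-1}.
\end{equation}
The two outer maps preserve the measure on the sets where they are used. Hence $g$ is nonsingular by (S1), and it preserves $\mu$ if the slice is invariant.

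If $\Phi\in\Mcal(X,\mu,G)$, its restriction $\varphi$ belongs to $\Mcal(K,\kappa,G)$. Invariance under $\delta_j^{-1}$ gives
\begin{equation}\label{extend}
\Phi(y,t)=\varphi(\delta_j^{-1}y,t)\qquad\text{for almost every }(y,t)\in P_j\times\R,
\end{equation}
so restriction is injective. Conversely, given $\varphi\in\Mcal(K,\kappa,G)$, define $\Phi$ by (\ref{extend}). Lifting (\ref{factor}) shows that $\Phi\circ\widetilde g=\Phi$ almost everywhere on each $X_{ij}\times\R$. Hence $\Phi$ is invariant, and it restricts to $\varphi$.
\end{proof}

\block\label{odometer} Let $\Omega=\prod_{n\geqslant1}\Z/2\Z$, and let $D\subset\Omega$ be the countable subgroup of finitely supported sequences, acting by translation. This action will be our source of flows. The following fact is classical, and we recall how it follows from results in the literature.

\begin{Lem}
Every ergodic flow is isomorphic to $\Mcal(\Omega,m,D)$ for some $D$-quasi-invariant probability measure $m$ on $\Omega$.
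\end{Lem}

\begin{proof}
By Krieger's realization theorem \cite{Krieger} (see also \cite{HO}), the flow is the associated flow of an ergodic nonsingular automorphism $T$ of a non-atomic standard probability space $Z$. The orbit relation of $T$ is hyperfinite and not smooth. By \cite[Theorem 7.1]{DJK}, any two such Borel equivalence relations embed into each other. So there is a Borel injection $\iota:Z\to\Omega$ such that $z$ and $z'$ are in the same $T$-orbit if and only if $\iota(z)-\iota(z')\in D$.

Identify $Z$ with its image. Each partial map $s_Z$, for $s\in D$, is a countable union of restrictions of powers of $T$, and each power of $T$ is a countable union of restrictions of such partial maps. Hence $Z$ is a slice for $D$, with $\Delta=D$, and its flow is the flow of $T$. Apply proposition \ref{descent} and replace the resulting measure by an equivalent probability measure.
\end{proof}

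\section{A L\'evy group built from lattices}

\block\label{siegel} We need lattices which are sparse and have a sparse dual. Their existence is well known.

\begin{Lem}
For every $d\geqslant2$ there is a lattice $L\subset\R^d$ with $\ell(L)\geqslant\sqrt d/5$ and $\ell(L^*)\geqslant\sqrt d/5$.
\end{Lem}

\begin{proof}
Choose $L$ at random among the lattices of covolume one, according to the unique $SL_d(\R)$-invariant probability measure. By uniqueness, $L^*$ has the same law as $L$. By Siegel's mean value theorem \cite{Siegel}, the expected number of non-zero points of $L$ in a ball centred at $0$ is the volume of that ball. For the radius $\sqrt d/5$ this volume is at most $(2\pi e/25)^{d/2}<1$, by (\ref{ballvol}). Non-zero points come in pairs $\pm l$, so the event $\ell(L)<\sqrt d/5$ has probability less than $1/2$. The same holds for $L^*$, hence some $L$ avoids both events.
\end{proof}

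\block\label{parameters} For $n\geqslant1$ we fix
\[ a_n=1000\cdot4^n,\qquad d_n=a_n^2,\qquad \rho_n=2^{n+4}a_n,\qquad E_n=\R^{d_n}. \]
Multiplying the lattice of lemma \ref{siegel} by $5\cdot2^{n+4}$ gives a lattice $L_n\subset E_n$ such that
\begin{equation}\label{Ln}
\ell(L_n)\geqslant\rho_n\qquad\text{and}\qquad\ell(L_n^*)\geqslant\frac{a_n}{25\cdot2^{n+4}}\geqslant2^{n+1}.
\end{equation}

Let $F_n=E_1\oplus\dots\oplus E_n$, with its Euclidean norm, and let $F_0=0$. We define lattices $\Gamma_n\subset F_n$ by induction, starting from $\Gamma_0=0$. The rank of $\Gamma_{n-1}$ is $d_1+\dots+d_{n-1}\leqslant d_n$, so there is a surjective group homomorphism $\psi_n:L_n\to\Gamma_{n-1}$. We put
\[ \Gamma_n=\Bigl\{\bigl(\gamma+\tfrac12\psi_n(l),\;l\bigr)\ \Big|\ \gamma\in\Gamma_{n-1},\ l\in L_n\Bigr\}\subset F_{n-1}\oplus E_n. \]
This is a lattice of $F_n$, and $\Gamma_n\cap F_{n-1}=\Gamma_{n-1}$. Let $\Gamma=\bigcup_n\Gamma_n$.

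\block\label{twosided} The term $\frac12\psi_n(l)$ has no effect on the last coordinate of a vector of $\Gamma_n$, but it removes the short vectors that $\Gamma_n^*$ would otherwise inherit from $\Gamma_{n-1}^*$.

\begin{Lem}
\begin{enumerate}
\item Every non-zero $\gamma\in\Gamma$ has a coordinate $\gamma_n\in E_n$ with $|\gamma_n|\geqslant\rho_n$.
\item For every $n\geqslant1$ one has $\ell(\Gamma_n^*)\geqslant2^n$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\gamma\in\Gamma_n\setminus\Gamma_{n-1}$, then $\gamma_n$ is a non-zero element of $L_n$, and the first point follows from (\ref{Ln}).

We prove the second point by induction. A vector $(\chi,\eta)\in F_{n-1}\oplus E_n$ belongs to $\Gamma_n^*$ if and only if $\chi\in\Gamma_{n-1}^*$ and
\[ \tfrac12\scal{\chi}{\psi_n(l)}+\scal{\eta}{l}\in\Z\qquad\text{for all }l\in L_n. \]
As $\scal{\chi}{\psi_n(l)}$ is an integer, this forces $2\eta\in L_n^*$. So if $\eta\neq0$, then $|\eta|\geqslant2^n$ by (\ref{Ln}). If $\eta=0$ and $\chi\neq0$, which requires $n\geqslant2$, the surjectivity of $\psi_n$ gives $\chi/2\in\Gamma_{n-1}^*$. Hence $|\chi|\geqslant2\cdot2^{n-1}$.
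\end{proof}

\block\label{group} Inside $\prod_nE_n$ consider the separable Banach space $E$ and the separable Hilbert space $B$ defined by the norms
\[ \Vert h\Vert_E=\sum_n|h_n|\qquad\text{and}\qquad\Vert x\Vert_B^2=\sum_n\frac{|x_n|^2}{\rho_n^2}. \]
One has $\Gamma\subset E\subset B$ and $\Vert\cdot\Vert_B\leqslant\Vert\cdot\Vert_E$. By lemma \ref{twosided},
\begin{equation}\label{discrete}
\Vert\gamma\Vert_B\geqslant1\qquad\text{for every non-zero }\gamma\in\Gamma.
\end{equation}
So $\Gamma$ is discrete and closed in both spaces, and
\[ G=E/\Gamma,\qquad X=B/\Gamma \]
are connected abelian Polish groups. The group $G$ acts on $X$ by translation. This action is free and continuous, and it is isometric for the quotient metric of $X$. From here to the end of section \ref{sectionmain}, the letters $G$ and $X$ keep this meaning.

\block\label{Glevy}
\begin{Prop}
$G$ is a L\'evy group.
\end{Prop}

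\begin{proof}
Let $G_n$ be the image of $F_n$ in $G$. Since $\Gamma\cap F_n=\Gamma_n$, it is a copy of the flat torus $F_n/\Gamma_n$. These compact subgroups increase and their union is dense.

The characters of $G_n$ are the functions $e^{2\pi i\scal{\chi}{x}}$ with $\chi\in\Gamma_n^*$. By Parseval's identity and lemma \ref{twosided}, every real Lipschitz function $f$ on this torus satisfies
\begin{equation}\label{poincare}
\mathrm{Var}(f)=\sum_{\chi\neq0}|\widehat f(\chi)|^2\leqslant\frac{1}{4^n}\sum_\chi|\chi|^2|\widehat f(\chi)|^2=\frac{1}{4\pi^2\,4^n}\int|\nabla f|^2dm_n .
\end{equation}

Let $V\subset G$ be the image of the open ball of radius $\varepsilon$ of $E$, and let $A\subset G_n$ be a non-empty Borel set. Put $\delta=\varepsilon/\sqrt n$ and $f=\min(1,\mathrm{dist}(\cdot,A)/\delta)$, where the distance is that of the flat torus. Then $|\nabla f|\leqslant1/\delta$, and $f=0$ on $A$. Since $\Vert h\Vert_E\leqslant\sqrt n\,|h|$ on $F_n$, one has $f=1$ on $G_n\setminus(V+A)$. Writing the variance as $\frac12\iint(f(x)-f(y))^2$ and using (\ref{poincare}), we obtain
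\[ m_n(A)\;m_n\bigl(G_n\setminus(V+A)\bigr)\leqslant\mathrm{Var}(f)\leqslant\frac{n}{4\pi^2\varepsilon^2\,4^n}. \]
The right hand side does not depend on $A$ and tends to $0$.
\end{proof}

\section{A slice built from balls}

\block\label{K} Let $K_n^0\subset E_n$ be the closed ball with centre $0$ and radius $a_n=\sqrt{d_n}$. Choose $v_n\in E_n$ with $|v_n|=3a_n$ and let $K_n^1=K_n^0+v_n$. These two balls are at distance $a_n$ from each other. We put
\[ K=\prod_n\bigl(K_n^0\cup K_n^1\bigr), \]
and we let $p:K\to\Omega$ be the map which records, for each $n$, the ball containing $x_n$.

For $x\in K$ one has $|x_n|\leqslant4a_n=2^{-n-2}\rho_n$. Hence $K$ is a compact subset of $B$, its topology is the product topology, and $\Vert x\Vert_B^2\leqslant1/48$ on $K$. In particular the diameter of $K$ is less than $1$. By (\ref{discrete}), \emph{the quotient map $B\to X$ is injective on $K$}. We identify $K$ with its image in $X$, but sums such as $x+h$ with $h\in E$ are computed in $B$.

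Let $u_n^i$ be the normalized Lebesgue measure of $K_n^i$. For $\omega\in\Omega$, let $u^\omega=\bigotimes_nu_n^{\omega_n}$, a probability measure on $p^{-1}(\omega)$. Throughout this section $m$ is a $D$-quasi-invariant probability measure on $\Omega$, and
\[ \kappa=\int_\Omega u^\omega\,dm(\omega). \]
For $s\in D$, we write $r_s$ for the derivative of $\omega\mapsto\omega+s$ with respect to $m$.

\block\label{partial} For $h\in E$, let $T_h$ be the partial translation $x\mapsto x+h$ from $K\cap(K-h)$ to $(K+h)\cap K$. For $s\in D$, put
\[ C(h,s)=\{x\in K\mid x+h\in K\text{ and }p(x+h)=p(x)+s\}. \]

\begin{Lem}
The domain of $T_h$ is the disjoint union of the sets $C(h,s)$ for $s\in D$. The map $T_h$ is nonsingular for $\kappa$, and on $C(h,s)$ its derivative is $r_s\circ p$.
\end{Lem}

\begin{proof}
If $x$ and $x+h$ are in $K$ and their images under $p$ differ at $n$, then $|h_n|\geqslant a_n$. This happens for only finitely many $n$, which proves the first claim.

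Fix $s\in D$ and $\omega\in\Omega$, and let $\omega'=\omega+s$. Then
\[ C(h,s)\cap p^{-1}(\omega)=\prod_nC_n,\qquad\text{where } C_n=K_n^{\omega_n}\cap\bigl(K_n^{\omega'_n}-h_n\bigr). \]
The two balls have the same volume, so $u_n^{\omega'_n}(S_n+h_n)=u_n^{\omega_n}(S_n)$ for every Borel set $S_n\subset C_n$. The finite measures $S\mapsto u^{\omega'}(S+h)$ and $S\mapsto u^\omega(S)$ on $\prod_nC_n$ therefore agree on products of Borel sets, and so they are equal. It follows that for every Borel set $S\subset C(h,s)$,
\[ \kappa(S+h)=\int u^{\omega+s}(S+h)\,r_s(\omega)\,dm(\omega)=\int u^\omega(S)\,r_s(\omega)\,dm(\omega)=\int_Sr_s\circ p\;d\kappa. \qedhere\]
\end{proof}

\block\label{return} The radius $\sqrt{d_n}$ was chosen for the sake of the next lemma. We denote by $\Q\Gamma$ the rational span of $\Gamma$, a countable subgroup of $E$.

\begin{Lem}
Let $h\in E$. Then $x+h\in K+\Q\Gamma$ for $\kappa$-almost every $x$.
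\end{Lem}

\begin{proof}
A line parallel to $h_n$ meets $K_n^i$ in an interval, and translation by $h_n$ pushes at most a length $|h_n|$ out of this interval. Integrating over these lines and using (\ref{ballvol}) gives
\[ u_n^i\{y\mid y+h_n\notin K_n^i\}\leqslant\frac{|h_n|\,b_{d_n-1}\,a_n^{d_n-1}}{b_{d_n}\,a_n^{d_n}}\leqslant|h_n|. \]
As $\sum|h_n|<\infty$, the Borel--Cantelli lemma shows that for $\kappa$-almost every $x$ there is an $N$ such that $x_n+h_n\in K_n^0\cup K_n^1$ for all $n>N$. The rational span of $\Gamma_N$ is dense in $F_N$, and $K_1^0\times\dots\times K_N^0$ has non-empty interior. So there is $\delta$ in this span with $x+h-\delta\in K$.
\end{proof}

\block\label{isslice}
\begin{Prop}
$(K,\kappa)$ is a slice for the action of $G$ on $X$. It is invariant if $m$ is $D$-invariant. The map $\overline\varphi\mapsto\overline\varphi\circ(p\times\mathrm{id})$ is an $\R$-equivariant isomorphism
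\[ \Mcal(\Omega,m,D)\simeq\Mcal(K,\kappa,G). \]
\end{Prop}

\begin{proof}
Let $g\in G$ be the class of $h\in E$. A point $x\in K$ is in the domain of $g_K$ if and only if $x+h+\gamma\in K$ for some $\gamma\in\Gamma$. Such a $\gamma$ is unique, because $K$ embeds in $X$. Hence $g_K$ is the disjoint union of the countably many partial translations $T_{h+\gamma}$.

Axiom (S1) now follows from lemma \ref{partial}. So does the invariance of the slice when $m$ is invariant, since then $r_s=1$. Axiom (S2), with $\Delta=\Q\Gamma/\Gamma$, is lemma \ref{return}. We also see that $\Mcal(K,\kappa,G)$ consists of the functions which are invariant under $\widetilde{T_h}$ for every $h\in E$, a description in which $\Gamma$ no longer appears.

By lemma \ref{partial}, on $C(h,s)\times\R$ one has
\begin{equation}\label{intertwine}
(p\times\mathrm{id})\circ\widetilde{T_h}=\widetilde s\circ(p\times\mathrm{id}).
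\end{equation}
Since $p_*\kappa=m$, the map of the statement is thus well defined, injective and equivariant. It remains to show that it is onto.

Let $\varphi$ be a bounded Borel function representing an element of $\Mcal(K,\kappa,G)$, and fix $N$. For each $h\in F_N$, the derivative of $T_h$ on $C(h,0)$ is $1$. So $\varphi(x+h,t)=\varphi(x,t)$ for almost every $(x,t)\in C(h,0)\times\R$. Integrate over $h\in F_N$ with respect to Lebesgue measure. By Fubini's theorem, for almost every $(\omega,t)$, this equality holds for $u^\omega$-almost every $x$ and almost every $h\in F_N$ such that $x+h\in p^{-1}(\omega)$. In other words, $\varphi(\cdot,t)$ agrees $u^\omega$-almost everywhere with a function of the coordinates $x_n$ with $n>N$.

This holds for every $N$. By Kolmogorov's zero-one law, for almost every $(\omega,t)$ the function $\varphi(\cdot,t)$ is $u^\omega$-almost everywhere constant. Hence $\varphi=\overline\varphi\circ(p\times\mathrm{id})$, where $\overline\varphi(\omega,t)=\int\varphi(x,t)\,du^\omega(x)$.

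Finally, let $s\in D$ be the sequence supported at the single index $n$. The sets $C(v_n,s)$ and $C(-v_n,s)$ are $\{x\mid p(x)_n=0\}$ and $\{x\mid p(x)_n=1\}$, and they cover $K$. So (\ref{intertwine}) shows that $\overline\varphi$ is invariant under $\widetilde s$. These elements $s$ generate $D$, hence $\overline\varphi\in\Mcal(\Omega,m,D)$.
\end{proof}

\section{Main result and examples}
\label{sectionmain}

\block\label{mainth}
\begin{Th}
There is a connected abelian L\'evy group $G$, with a free continuous action on a Polish space $X$, such that:
\begin{enumerate}
\item $X$ carries a $G$-invariant ergodic $\sigma$-finite measure;
\item every ergodic flow is the associated flow of some $G$-quasi-invariant ergodic probability measure on $X$.
\end{enumerate}
\end{Th}

\begin{proof}
Take $G$ and $X$ as in \ref{group}. The group $G$ is a L\'evy group by proposition \ref{Glevy}. For every $D$-quasi-invariant probability measure $m$ on $\Omega$, propositions \ref{isslice} and \ref{descent} give a quasi-invariant $\sigma$-finite measure $\mu_m$ on $X$ and $\R$-equivariant isomorphisms
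\[ \Mcal(X,\mu_m,G)\simeq\Mcal(K,\kappa,G)\simeq\Mcal(\Omega,m,D). \]
In particular $\mu_m$ is ergodic whenever $m$ is, by \ref{flow}.

For the first point, let $m$ be the Haar measure of $\Omega$. It is $D$-invariant, and it is ergodic by the zero-one law. The slice is then invariant, and so is $\mu_m$. For the second point, choose $m$ by lemma \ref{odometer} and replace $\mu_m$ by an equivalent probability measure.
\end{proof}

\block A free action of a non-trivial group has no fixed point. So we obtain the answer to \cite[Question 1.2]{GTW}:

\begin{Cor}
There are non-trivial nonsingular Borel actions of a L\'evy group. They exist in type $\mathrm{II}_\infty$ and in type $\mathrm{III}_\lambda$ for every $\lambda\in[0,1]$.
\end{Cor}

\block Here are some particular cases and comments.

a) Let $m$ be the Haar measure. The invariant measure $\mu_m$ gives mass $1$ to the compact set $K$, and it is infinite by the theorem recalled in \ref{levy}. It shows that local finiteness cannot be replaced by $\sigma$-finiteness in the result of \cite{AR}. Conversely, by that result, no Polish topology on the Borel space $X$ makes the action continuous and $\mu_m$ locally finite.

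b) For $0<\lambda<1$, let $m$ be the product measure in which each coordinate has law $(\frac1{1+\lambda},\frac\lambda{1+\lambda})$. The action of $D$ is then the standard example of type $\mathrm{III}_\lambda$, so $\mu_m$ is of type $\mathrm{III}_\lambda$. Alternating two parameters whose logarithms have an irrational ratio gives type $\mathrm{III}_1$. In these cases no $\sigma$-finite invariant measure is equivalent to $\mu_m$.

c) One can take the space to be compact. Let $Z$ be the space of $1$-Lipschitz functions $X\to[0,1]$ with the topology of pointwise convergence. It is compact and metrizable, and $G$ acts on it continuously because it acts on $X$ by isometries. The map $x\mapsto\min(1,\mathrm{dist}(x,\cdot))$ is an equivariant continuous injection of $X$ into $Z$. So $Z$ has quasi-invariant probability measures for which almost every stabilizer is trivial, although all its invariant probability measures sit on the fixed points.

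d) The construction would fail with unit cubes and the $\ell^1$ norm of the coordinates in place of balls. If the unit cube of $\R^d$ embeds in $\R^d/L$, then $L^*$ has covolume at most $1$. By Minkowski's theorem it contains a non-zero vector with all coordinates in $[-1,1]$. The corresponding character is $2\pi$-Lipschitz for the $\ell^1$ norm, and this prevents concentration. With balls, the radius needed in lemma \ref{return} is only $\sqrt d$, while lemma \ref{siegel} makes $\ell(L)\,\ell(L^*)$ of order $d$. The spare factor $\sqrt d$ is what pays for the spectral gap.

\section{Groups with small L\'evy subgroups}

\block The group of theorem \ref{mainth} is locally isomorphic to a Banach space, so it has a neighbourhood of the identity containing no non-trivial subgroup. The most familiar L\'evy groups are very different in this respect, and this changes the answer.

\begin{Def}
A Polish group $G$ has \emph{enough small L\'evy subgroups} if every neighbourhood of the identity contains a sequence of closed subgroups $H_k$, each of them a L\'evy group, such that any infinite subsequence generates a dense subgroup of $G$.
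\end{Def}

\block\label{rigid}
\begin{Th}
If $G$ has enough small L\'evy subgroups, then every nonsingular Borel action of $G$ is trivial.
\end{Th}

\begin{proof}
Let $\mu$ be a quasi-invariant probability measure on a Borel $G$-space $X$, and let $0<\varepsilon<1$. Put
\[ N(g)=\Bigl\Vert\frac{d(g_*\mu)}{d\mu}-1\Bigr\Vert_{L^1(\mu)}. \]
This function is symmetric and subadditive. It is Borel, since it is the supremum of $2|\mu(g^{-1}S)-\mu(S)|$ over a countable generating algebra of sets $S$. As $L^1(\mu)$ is separable, countably many translates of $W=\{N<\varepsilon/2\}$ cover $G$. By Pettis' theorem \cite[9.9]{Kechris}, $W^{-1}W$ is a neighbourhood of the identity, hence so is $V=\{N<\varepsilon\}$.

Let $H\subset V$ be a closed subgroup which is a L\'evy group. Consider the unitary representation $U_g\xi=(d(g_*\mu)/d\mu)^{1/2}\,\xi\circ g^{-1}$ on $L^2(\mu)$. From $(\sqrt a-1)^2\leqslant|a-1|$ we get $\Vert U_h1-1\Vert^2\leqslant\varepsilon$ for all $h\in H$. Let $\xi$ be the vector of smallest norm in the closed convex hull of $\{U_h1\mid h\in H\}$. It is non-negative and $H$-invariant, and $\Vert\xi-1\Vert^2\leqslant\varepsilon$. So $\xi^2\mu$ is a non-zero finite $H$-invariant measure. By the theorem recalled in \ref{levy}, $\xi$ vanishes almost everywhere outside $\Fix(H)$. Therefore
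\[ \mu\bigl(X\setminus\Fix(H)\bigr)\leqslant\Vert\xi-1\Vert^2\leqslant\varepsilon. \]

Apply this to a sequence $H_k\subset V$ as in the definition. The set of points which belong to infinitely many of the sets $\Fix(H_k)$ has measure at least $1-\varepsilon$. The stabilizer of such a point is dense and closed, so the point is fixed by $G$. As $\varepsilon$ is arbitrary, $\mu(\Fix(G))=1$.
\end{proof}

\block
\begin{Cor}
Every nonsingular Borel action of each of the following groups is trivial:
\begin{enumerate}
\item the group $L^0([0,1],C)$ of measurable maps into a compact metrizable group $C$, with the topology of convergence in measure;
\item the group $\Aut([0,1])$ of measure preserving transformations, with the weak topology;
\item the unitary group $U(\Hcal)$ of an infinite dimensional separable Hilbert space, with the strong topology.
\end{enumerate}
\end{Cor}

\begin{proof}
All three are L\'evy groups, by \cite{Glasner}, \cite{GP} and \cite{GM} respectively (see also \cite{Pestov}). In each case we find the subgroups $H_k$ among copies of the group itself. Write $|A|$ for the Lebesgue measure of $A\subset[0,1]$, and let $A_1,A_2,\dots$ be independent sets of the same small measure $\delta>0$. The union of any infinite subsequence is conull.

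1. Let $H_k$ be the group of maps equal to $1$ outside $A_k$. These subgroups lie in a given neighbourhood of the identity when $\delta$ is small. Finitely many of them generate all the maps supported in the union of the corresponding sets. So infinitely many of them generate a dense subgroup.

2. Write $\Aut(A)$ for the group of transformations supported in $A$, and let $H_k=\Aut(A_k)$. Again these lie in a given neighbourhood when $\delta$ is small. We claim that if $|A\cap A'|>0$, then $\Aut(A)$ and $\Aut(A')$ generate a dense subgroup of $\Aut(A\cup A')$.

Involutions generate a dense subgroup of $\Aut(A\cup A')$, because permutations of finitely many pieces of equal measure are dense. Every involution is a finite product of involutions which exchange two disjoint sets $S,S'$ of measure at most $|A\cap A'|$, each contained in one of $A\setminus A'$, $A\cap A'$ and $A'\setminus A$. Such an exchange is supported in $A$ or in $A'$, unless (say) $S\subset A\setminus A'$ and $S'\subset A'\setminus A$. In that case, conjugate it by an element of $\Aut(A)$ exchanging $S$ with a subset of $A\cap A'$. The result lies in $\Aut(A')$, which proves the claim.

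By induction, the closed subgroup generated by infinitely many $H_k$ contains $\Aut(A)$ for sets $A$ of measure arbitrarily close to $1$. Any transformation $T$ agrees on $A\cap T^{-1}A$ with its first return map to $A$. So this closed subgroup is the whole group.

3. Let $(e_i)$ be an orthonormal basis, and consider the neighbourhood defined by $\Vert ue_i-e_i\Vert<\varepsilon$ for $i\leqslant r$. Choose an orthonormal family $(f_{i,k})_{i\leqslant r,\,k\geqslant1}$ orthogonal to $e_1,\dots,e_r$. Let $P_k$ be the span of the vectors $e_i+\frac\varepsilon3f_{i,k}$ for $i\leqslant r$, and let $H_k$ be the pointwise stabilizer of $P_k$. It lies in the given neighbourhood. We show that any two of these subgroups generate a dense subgroup.

Let $k\neq l$, $M=P_k^\perp$ and $M'=P_l^\perp$. These spaces have finite codimension and $P_k\cap P_l=0$. So $M+M'=\Hcal$, and there is a unit vector $v\in M\cap M'$. Let $\mathfrak g$ be the set of finite rank skew-adjoint operators whose one-parameter group lies in the closed subgroup generated by $H_k$ and $H_l$. By the Trotter product and commutator formulas, $\mathfrak g$ is a real Lie algebra. It contains every such operator supported in $M$ or in $M'$.

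Write $\theta_{a,b}$ for the operator $\zeta\mapsto\scal{b}{\zeta}a$, and put $J_c=\theta_{c,v}-\theta_{v,c}$. Every $c\perp v$ is the sum of a vector of $M\cap v^\perp$ and a vector of $M'\cap v^\perp$. Hence $\mathfrak g$ contains $J_c$ for every $c\perp v$, and it also contains $i\theta_{v,v}$. For $a,b\perp v$ one has
\[ [J_a,J_b]=\theta_{b,a}-\theta_{a,b}+\bigl(\scal{b}{a}-\scal{a}{b}\bigr)\theta_{v,v}. \]
So $\mathfrak g$ contains all finite rank skew-adjoint operators. Their exponentials are dense in $U(\Hcal)$.
\end{proof}

\block Theorems \ref{mainth} and \ref{rigid} do not characterize the L\'evy groups which have a non-trivial nonsingular Borel action. In particular, we do not know on which side lies the group of unitaries $u$ such that $u-1$ is Hilbert--Schmidt, which has no small subgroups.

\end{document}
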